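\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{shuffle}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\Pk}{Pk}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\Turn}{Turn}
\DeclareMathOperator{\triv}{triv}

\newcommand{\sh}{\shuffle}
\newcommand{\st}{\textnormal{st}}
\newcommand{\QSym}{\textnormal{QSym}}
\newcommand{\up}{\mathsf{U}}
\newcommand{\dn}{\mathsf{D}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{defn}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title{The classification of bicompatible permutation statistics}
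\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tang conjectured that every nontrivial permutation statistic that is shuffle-compatible and substring-compatible is equivalent to the descent set, the peak set, or the valley set. We prove this conjecture. More generally, we classify the substring-compatible statistics that are only assumed to be compatible with shuffling in a single letter. Exactly one further statistic appears under this weaker hypothesis: the union of the peak set and the valley set. The proof is combinatorial and uses no computer calculation.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In this paper a \emph{permutation} is a finite word $\pi=\pi_1\dotsm\pi_n$ whose letters are distinct real numbers, and $|\pi|=n$ is its length. A \emph{statistic} is a function $\st$ on permutations that depends only on the relative order of the letters.\footnote{It therefore makes no difference whether the letters are real numbers or, as is more usual, positive integers. Real letters let us place a new letter between two old ones without relabeling.} We write $\pi\sim\sigma$ if $|\pi|=|\sigma|$ and $\st(\pi)=\st(\sigma)$, and we call two statistics \emph{equivalent} if they give the same relation $\sim$.

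A statistic is \emph{shuffle-compatible} if, for $\pi$ and $\sigma$ with no common letter, its distribution on the set $\pi\sh\sigma$ of interleavings of $\pi$ and $\sigma$ depends only on the $\sim$-classes of $\pi$ and $\sigma$. This notion is due to Gessel and Zhuang \cite{GZ}. The basic examples are the descent set $\Des$, by work of Stanley \cite{Stanley}, and the peak set $\Pk$ and valley set $\Val$, by work of Stembridge \cite{Stembridge}. Many others are known \cite{GZ,Grinberg,BS}, including one that is not a function of the descent set and length \cite{Oguz}. The theory has recently been extended to words, parking functions, and set partitions \cite{DL}.

Tang \cite{Tang} called a statistic \emph{substring-compatible} if $\pi\sim\sigma$ implies $\pi_i\dotsm\pi_j\sim\sigma_i\dotsm\sigma_j$ for all $i\le j$, and \emph{bicompatible} if it is also shuffle-compatible. The $\sim$-classes of a bicompatible statistic form a basis of a Hopf algebra. Tang conjectured that $\Des$, $\Pk$, $\Val$, and the constant statistic $\triv$ are the only bicompatible statistics \cite[Conjecture 4.1]{Tang}, and proved, partly by computer, that any other example is constant on each length up to $6$ \cite[Theorem 4.2]{Tang}. Moreover, the first length on which such an example is nonconstant must be a prime power \cite[Theorem 4.11]{Tang}. We know of no further progress on the conjecture.

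We prove the conjecture, and we show that very little of shuffle compatibility is needed to obtain a finite list. Call a statistic \emph{insertion-compatible} if it satisfies the condition for shuffle compatibility whenever one of the two permutations has length $1$. Define the \emph{turning set} by $\Turn(\pi)=\Pk(\pi)\cup\Val(\pi)$.

\begin{theorem}\label{thm:main}
A statistic is insertion-compatible and substring-compatible if and only if it is equivalent to one of
\[
\Des,\qquad \Pk,\qquad \Val,\qquad \Turn,\qquad \triv.
\]
\end{theorem}

The turning set is not shuffle-compatible, so Tang's conjecture follows.

\begin{corollary}\label{cor:tang}
A statistic is bicompatible if and only if it is equivalent to $\Des$, $\Pk$, $\Val$, or $\triv$.
\end{corollary}

The case left open in \cite{Tang} is that of a statistic which is constant on length $3$, and most of our work goes into showing that such a statistic is trivial. Instead of increasing the length one step at a time, we study very long permutations in the class of the identity. For a nontrivial statistic, membership in this class can be tested on substrings of bounded length, and a given letter can be inserted into a member of the class in only boundedly many ways without leaving it. We use these facts to show that the class does not contain both $231$ and $213$.

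Section~\ref{sec:insertion} contains the definitions and examples, and shows that the first and last letters of a permutation matter only through comparison with their neighbors. Section~\ref{sec:flat} studies the class of the identity. In Section~\ref{sec:classification} we treat the statistics that are nonconstant on length $3$, following the case division of \cite{Tang}, and give a consequence for quasisymmetric functions.

\section{Insertion compatibility}\label{sec:insertion}

\subsection{Permutations and descent words}

We first fix our notation. A \emph{substring} of a word consists of consecutive letters, while a \emph{subsequence} need not. The \emph{pattern} of a permutation is the relative order of its letters. Whenever we concatenate or shuffle permutations, their letters are assumed to be distinct.

\begin{defn}
Let $\pi=\pi_1\dotsm\pi_n$ be a nonempty permutation.
\begin{enumerate}[(i)]
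\item The \emph{descent word} of $\pi$ is $w_1\dotsm w_{n-1}$, where $w_i=\up$ if $\pi_i<\pi_{i+1}$ and $w_i=\dn$ otherwise. A bar over a word in $\up$ and $\dn$ interchanges the two symbols.
\item We set $\Des(\pi)=\{i:w_i=\dn\}$, $\Pk(\pi)=\{i:w_{i-1}w_i=\up\dn\}$, and $\Val(\pi)=\{i:w_{i-1}w_i=\dn\up\}$.
\item The \emph{complement} of $\pi$ is $\pi^c=(-\pi_1)\dotsm(-\pi_n)$. For a statistic $\st$, we put $\st^c(\pi)=\st(\pi^c)$.
\item A \emph{new maximum} (resp.\ \emph{new minimum}) for $\pi$ is a number larger (resp.\ smaller) than all its letters. A letter of either kind is \emph{extreme}.
\end{enumerate}
\end{defn}

Two permutations of the same length, with descent words $w$ and $w'$, have the same turning set exactly when $w'=w$ or $w'=\overline w$.

As in \cite{Tang}, we write $\st\equiv\st'$ for equivalence of statistics. For finite sets of permutations, $S\sim S'$ means that each $\sim$-class contains equally many elements of $S$ and of $S'$. A statistic is \emph{nontrivial} if it is not equivalent to $\triv$.

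\subsection{Admissible statistics}

\begin{defn}
A statistic is \emph{insertion-compatible} if $\pi\sim\sigma$ implies $\pi\sh x\sim\sigma\sh y$ for all letters $x$ not in $\pi$ and $y$ not in $\sigma$. It is \emph{admissible} if it is insertion-compatible and substring-compatible.
\end{defn}

Admissibility is preserved when a statistic is composed with complementation or with reversal.

\begin{example}\label{ex:four}
The statistics $\Des$, $\Pk$, $\Val$, and $\triv$ are shuffle-compatible \cite{Stanley,Stembridge,GZ}, and their substring compatibility is immediate from the definitions. Hence they are admissible.
\end{example}

\begin{example}\label{ex:turn}
The turning set is also admissible. Substring compatibility is again immediate. Suppose that $\pi$ and $\sigma$ have the same length and turning set. Then $\pi$ has the same descent set as $\sigma$ or as $\sigma^c$, so $\Des$, and with it $\Turn$, has the same distribution on $\pi\sh x$ as on $\sigma\sh y$ or on $\sigma^c\sh(-y)$. Complementation is a bijection between the last two sets that preserves $\Turn$.

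However, $\Turn$ is not shuffle-compatible. It does not distinguish $12$ from $21$, but $12\sh34$ contains a monotone permutation and $21\sh34$ does not (cf.\ \cite[Lemma 4.7]{Tang}).
\end{example}

The effect of one insertion on descent words is well known; it defines the graph of zigzag diagrams studied in \cite{GO}. The distinctness assertion below is \cite[Lemma 4.4]{Tang}.

\begin{lemma}\label{lem:words}
If $\pi$ has descent word $w$, then the descent words of the elements of $\pi\sh y$ are $\dn w$, $w\up$, and the words obtained by replacing one symbol of $w$ by $\up\dn$. These words are pairwise distinct.
\end{lemma}

\begin{proof}
Since $\Des$ is shuffle-compatible, we may take $y$ to be a new maximum, which gives the stated list. The symbols $\up$ cut $w$ into possibly empty blocks of $\dn$'s, and the listed words with an extra $\dn$ lengthen different blocks. The same holds with the two symbols interchanged.
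\end{proof}

We will mostly use insertion compatibility in the following form.

\begin{lemma}\label{lem:transfer}
Let $\st$ be insertion-compatible, let $\pi\sim\sigma$, and let $\pi'$ be obtained from $\pi$ by inserting $p$ letters. Then $\pi'\sim\sigma'$ for some $\sigma'$ obtained from $\sigma$ by inserting $p$ letters, each larger than all letters of $\sigma$.
\end{lemma}

\begin{proof}
Insert the letters into $\pi$ one at a time, and match each step by inserting a new maximum on the other side.
\end{proof}

\subsection{The first and last letters}

Our first restriction on admissible statistics comes from comparing two substrings that overlap in one position.

\begin{lemma}\label{lem:overlap}
Let $\st$ be admissible, and let $\alpha y\beta$ be a permutation in which $\alpha$ ends with the letter $a$ and $\beta$ begins with the letter $b$. Then $\alpha y\sim\alpha b$ or $y\beta\sim a\beta$.
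\end{lemma}

\begin{proof}
Call a permutation of length $|\alpha|+|\beta|+1$ \emph{exceptional} if its prefix of length $|\alpha|+1$ is not equivalent to $\alpha b$ and its suffix of length $|\beta|+1$ is not equivalent to $a\beta$. By substring compatibility, this property depends only on the $\sim$-class.

If a letter $z$ is inserted into $\alpha\beta$ to the right of $b$, the result begins with $\alpha b$. If it is inserted to the left of $a$, the result ends with $a\beta$. So the only element of $\alpha\beta\sh z$ that can be exceptional is $\alpha z\beta$. When $z$ is close enough to $b$, this element is not exceptional either, because $\alpha z$ and $\alpha b$ have the same pattern. Since $\alpha\beta\sh y\sim\alpha\beta\sh z$, the permutation $\alpha y\beta$ is not exceptional.
\end{proof}

\begin{proposition}\label{prop:ends}
Let $\st$ be admissible. If $y$ and $z$ are both larger, or both smaller, than the last letter of $\alpha$, then $\alpha y\sim\alpha z$. If they are both larger, or both smaller, than the first letter of $\alpha$, then $y\alpha\sim z\alpha$.
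\end{proposition}

\begin{proof}
By reversal it is enough to prove the first assertion. Suppose it fails. After complementing if necessary, we have $\alpha y\not\sim\alpha z$, where $y$ and $z$ both exceed the last letter $a$ of $\alpha$. We will prove the following for every $k\ge1$:
\begin{equation}\label{eq:forget}
\gamma\beta\sim\gamma'\beta\quad\text{for all $\beta$, $\gamma$, $\gamma'$ with } |\gamma|=|\gamma'|=k.
\end{equation}
Taking $\beta$ empty then shows that $\st$ is trivial, which contradicts $\alpha y\not\sim\alpha z$.

For $k=1$ we may assume that $\beta$ is nonempty, with first letter $b$. It suffices to show that $y'\beta\sim a'\beta$ whenever $a'$ is a new minimum for $y'\beta$. Exchange the names of $y$ and $z$ if necessary so that $ayz$ and $a'y'b$ have the same pattern. After an order-preserving relabeling of $a'y'\beta$, we may assume that $(a',y',b)=(a,y,z)$ and that $\beta$ has no letter in common with $\alpha$. Lemma~\ref{lem:overlap} now gives $y\beta\sim a\beta$, as required.

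Assume \eqref{eq:forget} for $k$, and consider permutations $x\gamma\beta$ and $x'\gamma'\beta$, where $x,x'$ are letters and $|\gamma|=|\gamma'|=k$. For an unused letter $t$ we have $\gamma\beta\sh t\sim\gamma'\beta\sh t$. For each $\beta'\in\beta\sh t$, the elements $\gamma\beta'$ and $\gamma'\beta'$ are equivalent by \eqref{eq:forget}, so we cancel them. This leaves $k$ elements on each side. Those on the left differ from $x\gamma\beta$ only in the first $k$ positions, so they are all equivalent to $x\gamma\beta$. Likewise, those on the right are all equivalent to $x'\gamma'\beta$. Hence $x\gamma\beta\sim x'\gamma'\beta$, which is \eqref{eq:forget} for $k+1$.
\end{proof}

\section{The class of the identity}\label{sec:flat}

Throughout this section, $\st$ is a nontrivial admissible statistic. Our goal is Theorem~\ref{thm:three}, which says that $\st$ is nonconstant on permutations of length $3$.

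\subsection{Flat permutations}

\begin{defn}
A permutation is \emph{flat} if it is equivalent to an increasing permutation. For $a,b\ge0$, let $e(a,b)$ be obtained from $12\dotsm(a+b)$ by inserting a new maximum after the first $a$ letters, and let
\[
E=\{(a,b): e(a,b)\text{ is not flat}\}.
\]
\end{defn}

Substrings of flat permutations are flat. By Lemma~\ref{lem:transfer}, a permutation obtained by inserting one letter into a flat permutation is equivalent to some $e(a,b)$. Applying this to a shortest nonflat permutation shows that $E$ is nonempty.

If $a'\le a$ and $b'\le b$, then $e(a,b)$ has a substring with the pattern of $e(a',b')$. Hence $E$ is closed upwards in the coordinatewise order. Antichains in $\mathbb Z_{\ge0}^2$ are finite, so $E$ has finitely many minimal elements. Let $m$ be the largest coordinate of any of them, and let $a_0$ and $b_0$ be the smallest first and second coordinates occurring in $E$. Since $e(a,0)$ is increasing, $m\ge b_0\ge1$. We set
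\[
L=2m+1,\qquad \kappa=a_0+b_0,
\]
and we call a substring of length $L$ of a permutation a \emph{window}.

\begin{example}
For $\Pk$, the flat permutations are those without peaks. The only minimal element of $E$ is $(1,1)$, so $L=3$ and $\kappa=2$. For $\Turn$, the flat permutations are the monotone ones. The minimal elements of $E$ are $(1,1)$ and $(0,2)$, so $L=5$ and $\kappa=1$.
\end{example}

\begin{proposition}\label{prop:local}
Flat permutations have the following properties.
\begin{enumerate}[(i)]
\item A permutation of length at least $L$ is flat if and only if all its windows are flat.
\item If $\pi$ is flat and $|\pi|\ge L-1$, then for every letter $y$ not in $\pi$, exactly $\kappa$ elements of $\pi\sh y$ are flat.
\item Let $\pi$ be flat with $|\pi|\ge L$, and let $\sigma$ be obtained by inserting a letter after the first $i$ letters of $\pi$. If $\sigma\sim e(a,b)$ with $(a,b)\in E$, then $|a-i|<L$.
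\end{enumerate}
\end{proposition}

\begin{proof}
(i) Suppose that all windows of $\pi$ are flat. We show that $\pi$ is flat by induction on its length, the case $|\pi|=L$ being clear. If $|\pi|>L$, deleting the last letter leaves a flat permutation, so $\pi\sim e(a,b)$ for some $a,b$. All windows of $e(a,b)$ are then flat. If $(a,b)$ were in $E$, it would lie above a minimal element of $E$. Then $e(a,b)$ would have a nonflat substring of length at most $2m+1$, and hence a nonflat window. So $\pi$ is flat. The converse is substring compatibility.

(ii) By insertion compatibility, the number in question is the number of $(a,b)\notin E$ with $a+b=|\pi|$. As $a+b\ge2m$, one of $a,b$ is at least $m$. If $a\ge a_0$ and $b\ge m$, then $(a,b)$ lies above the minimal element of $E$ with first coordinate $a_0$; the case $a\ge m$, $b\ge b_0$ is symmetric. Therefore $(a,b)\notin E$ exactly when $a<a_0$ or $b<b_0$. These two conditions cannot both hold, so there are $a_0+b_0$ such pairs.

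(iii) By (i), $\sigma$ has a nonflat window. This window includes position $i+1$, since otherwise it would be a substring of $\pi$. The window of $e(a,b)$ in the same positions is also nonflat, so it includes position $a+1$.
\end{proof}

We record two consequences.

\begin{lemma}\label{lem:extend}
If $\pi$ is flat and $|\pi|\ge L$, then there are extreme letters $x$ and $x'$ such that $\pi x$ and $x'\pi$ are flat.
\end{lemma}

\begin{proof}
We treat the right end; the argument at the left end is its mirror image. By Proposition~\ref{prop:ends}, it suffices to find any letter $x$ with $\pi x$ flat. Suppose there is none. Write $\pi=\alpha z$, and choose $y\ne z$ so close to $z$ that $\alpha y$ has the pattern of $\pi$. Then $\alpha y$ is flat, but neither $\alpha zy$ nor $\alpha yz$ is. So each of the $\kappa$ flat elements of $\pi\sh y$ has the form $\alpha'z$, where $\alpha'$ is a flat element of $\alpha\sh y$ other than $\alpha y$. Thus $\alpha\sh y$ has at least $\kappa+1$ flat elements, contrary to Proposition~\ref{prop:local}(ii).
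\end{proof}

\begin{lemma}\label{lem:isolated}
If an extreme letter is inserted into a monotone permutation with at least $L$ letters on each side of it, the result is not flat.
\end{lemma}

\begin{proof}
The result has a window avoiding the extreme letter, as well as windows containing that letter in each of the $L$ positions. Suppose all of these are flat. By Proposition~\ref{prop:local}(i), every long monotone permutation with the same direction is flat, and remains flat wherever an extreme letter of the same kind is inserted. This contradicts Proposition~\ref{prop:local}(ii).
\end{proof}

\subsection{Repairing an insertion}

An insertion that destroys flatness might be compensated by later insertions. We now show that this cannot happen far from both ends of the permutation.

\begin{defn}
A pair $(a,b)$ is \emph{$p$-repairable} if a flat permutation can be obtained from $e(a,b)$ by inserting at most $p$ letters.
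\end{defn}

\begin{lemma}\label{lem:repair}
Suppose that $\alpha\beta$ and $\alpha\xi\beta$ are flat, that $|\alpha\beta|\ge L$, and that $\alpha\xi'\beta$ is not flat for some subsequence $\xi'$ of $\xi$. Then some $(a,b)\in E$ with $a>|\alpha|-L$ and $b>|\beta|-L$ is $|\xi|$-repairable.
\end{lemma}

\begin{proof}
Pass from $\alpha\beta$ to $\alpha\xi'\beta$ by inserting one letter at a time, and let $\sigma$ be the first nonflat permutation reached. Then $\sigma\sim e(a,b)$ for some $(a,b)\in E$. The letter inserted last has at least $|\alpha|$ letters to its left and at least $|\beta|$ to its right, so Proposition~\ref{prop:local}(iii) gives both inequalities. Since $\sigma$ is a subsequence of the flat permutation $\alpha\xi\beta$, Lemma~\ref{lem:transfer} shows that $(a,b)$ is $|\xi|$-repairable.
\end{proof}

\begin{proposition}\label{prop:norepair}
For every $p$ there is a $c$ such that no pair $(a,b)$ with $a,b\ge c$ is $p$-repairable.
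\end{proposition}

\begin{proof}
Suppose this fails for some $p$. If $(a,b)$ is $p$-repairable, then so is every coordinatewise smaller pair, as one sees by passing to a substring. Hence \emph{every} pair is $p$-repairable. We will construct a flat permutation into which some letter has more than $\kappa$ flat insertions. Put $a=(p+3)L$.

\medskip
\textbf{Step 1}: \emph{Every flat $\pi$ with $|\pi|\ge2a$ can be enlarged to a longer flat permutation, with the same first $2L$ and last $2L$ letters, by inserting letters larger than all those of $\pi$.}

Let $b=|\pi|-a$. Since $a,b\ge m$, we have $(a,b)\in E$. By Lemma~\ref{lem:transfer}, we can insert a new maximum $x$ into $\pi$ so as to obtain a permutation equivalent to $e(a,b)$. By Proposition~\ref{prop:local}(iii), the number of letters preceding $x$ differs from $a$ by less than $L$. Since $(a,b)$ is $p$-repairable, Lemma~\ref{lem:transfer} lets us insert at most $p$ further, still larger, letters to reach a flat permutation $\pi''$.

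Divide the inserted letters of $\pi''$ into clusters, putting two successive inserted letters in the same cluster when fewer than $L$ letters of $\pi$ lie between them. Delete all inserted letters outside the cluster of $x$, and call the result $\pi'$. A window of $\pi'$ that contains an inserted letter is a window of $\pi''$, and every other window of $\pi'$ is a window of $\pi$. So $\pi'$ is flat. For each inserted letter of $\pi'$, the number of letters of $\pi$ preceding it differs from $a$ by less than $(p+1)L=a-2L$. It therefore has at least $2L$ letters of $\pi$ on each side, as required.

\medskip
\textbf{Step 2}: \emph{There are a flat permutation $\tau$ and a number $y$, not a letter of $\tau$, with the following properties. The first $L$ letters of $\tau$ increase and exceed $y$. The last $2L$ letters increase, and exactly $L$ of them exceed $y$.}

Start with $12\dotsm(2a)$ and apply Step 1 a total of $2aL$ times. Call the original letters \emph{small} and the others \emph{large}. There are at least $2aL$ large letters, lying in fewer than $2a$ gaps between small letters. So the result is a flat permutation $\alpha\gamma\beta$ in which $\gamma$ consists of $L$ large letters. Here $\alpha$ begins with $1,\dots,2L$ and $\beta$ ends with $2a-2L+1,\dots,2a$.

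Replace the small letters of $\alpha$, preserving their relative order, by numbers lying strictly between $2a$ and the least large letter. Call the result $\tau$. The patterns of $\alpha\gamma$ and $\gamma\beta$ have not changed, and each window lies within one of these two substrings. Hence $\tau$ is flat, and we may take $y=2a-L+\frac12$.

\medskip
\textbf{Step 3}: \emph{Gluing copies of $\tau$.}

Call a gap between adjacent letters \emph{good} if the $L$ letters just before it increase and are less than $y$, and the $L$ letters just after it increase and are greater than $y$. Inserting $y$ into a good gap of a flat permutation gives a flat permutation, since every window containing $y$ is increasing.

We construct flat permutations $\tau^{(k)}$, not containing $y$, that have at least $k$ good gaps and end with $L$ increasing letters greater than $y$. Take $\tau^{(1)}=\tau$. Given $\tau^{(k)}$, choose an increasing bijection $\varphi\colon\mathbb R\to\mathbb R$ that fixes $y$, sends the first $L$ letters of $\tau$ to the last $L$ letters of $\tau^{(k)}$, and sends no other letter of $\tau$ to a letter of $\tau^{(k)}$. Form $\tau^{(k+1)}$ by appending to $\tau^{(k)}$ all but the first $L$ letters of $\varphi(\tau)$. Each window of $\tau^{(k+1)}$ is a window of $\tau^{(k)}$ or of $\varphi(\tau)$, so $\tau^{(k+1)}$ is flat. The gap before its last $L$ letters is a new good gap.

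The set $\tau^{(\kappa+1)}\sh y$ now has at least $\kappa+1$ flat elements, contrary to Proposition~\ref{prop:local}(ii).
\end{proof}

\begin{corollary}\label{cor:convex}
If $\alpha\beta$ and $\alpha\xi\beta$ are flat and $|\alpha|,|\beta|\ge L$, then $\alpha\xi'\beta$ is flat for every subsequence $\xi'$ of $\xi$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:extend}, there is a flat permutation $\alpha'\xi\beta'$ in which $\alpha'$ ends with $\alpha$, $\beta'$ begins with $\beta$, and both are as long as we please. Every window of $\alpha'\beta'$ lies in $\alpha'$, in $\alpha\beta$, or in $\beta'$, so $\alpha'\beta'$ is flat. For long enough $\alpha'$ and $\beta'$, Lemma~\ref{lem:repair} and Proposition~\ref{prop:norepair} show that $\alpha'\xi'\beta'$ is flat. Hence so is its substring $\alpha\xi'\beta$.
\end{proof}

\subsection{Record permutations}

To apply Corollary~\ref{cor:convex}, we need flat permutations that stay flat when a block is removed. We will find periodic ones, by the usual pigeonhole argument for words defined by finitely many forbidden substrings.

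For a word $w$ in $\up$ and $\dn$, let $\rho(w)$ be the permutation of length $|w|+1$ whose $(i+1)$st letter is larger than all earlier letters if $w_i=\up$, and smaller than all earlier letters if $w_i=\dn$. This determines the pattern of $\rho(w)$. Substrings of $\rho(w)$ correspond to substrings of $w$, and deleting the $(i+1)$st letter of $\rho(w)$ corresponds to deleting $w_i$. We call $w$ \emph{flat} if $\rho(w)$ is flat. Proposition~\ref{prop:local}(i), Lemma~\ref{lem:extend}, and Corollary~\ref{cor:convex} give the following rules.
\begin{enumerate}
\item[(R1)] A word of length at least $L-1$ is flat if and only if all its substrings of length $L-1$ are flat.
\item[(R2)] If $w$ is flat and $|w|\ge L-1$, then $w\up$ or $w\dn$ is flat.
\item[(R3)] If $uu'$ and $uxu'$ are flat words and $|u|,|u'|\ge L$, then $ux'u'$ is flat for every subsequence $x'$ of $x$.
\end{enumerate}

\begin{proposition}\label{prop:rigid}
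At least one of the statistics $\st$ and $\st^c$ has $b_0=1$.
\end{proposition}

\begin{proof}
We claim that for some $X\in\{\up,\dn\}$, the word $X^L$ is flat and $X^L\overline X$ is not. Suppose otherwise. Starting from $\up^L$, we append symbols forever while keeping the word flat. If the current word ends with $X^L$, then $X^L$ is flat, hence so is $X^L\overline X$, and by (R1) we may append $\overline X$. In all other cases we append a symbol given by (R2). The resulting infinite word $w$ never has $L+1$ equal symbols in a row.

Choose $i$ and $j$ with $j-i>L$ such that the substrings of length $L$ starting at positions $i$ and $j$ are equal, and let $v=w_i\dotsm w_{j-1}$. Then $v$ contains both symbols. Every substring of length $L-1$ of a power of $v$ occurs in $w_i\dotsm w_{j+L-1}$, so all powers of $v$ are flat.

Apply (R3) with $u=u'=v$ and $x=v^L$ to see that $v\up^Lv$ is flat. In particular $\up^Lv$ and $v\up^L$ are flat, and therefore $\up^Lv\up^L$ is flat by (R1). Now apply (R3) with $u=u'=\up^L$ and $x=v$ to see that $\up^L\dn\up^L$ is flat. But $\rho(\up^L\dn\up^L)$ is an increasing permutation with a new minimum inserted, so this contradicts Lemma~\ref{lem:isolated}. The claim follows.

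If $X=\up$, then $e(L,1)$ is not flat, because it is equivalent to $\rho(\up^L\dn)$ by Proposition~\ref{prop:ends}. Thus $b_0=1$. If $X=\dn$, then all decreasing permutations are flat, so the flat permutations for $\st^c$ are the complements of those for $\st$. Hence $\rho(\up^L\dn)$ is not flat for $\st^c$, and the same argument applies to $\st^c$.
\end{proof}

\subsection{Reduction to length three}

\begin{theorem}\label{thm:three}
A nontrivial admissible statistic is nonconstant on permutations of length $3$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:rigid}, we may replace $\st$ by $\st^c$ if necessary and assume that $b_0=1$. The constants $L$ and $\kappa$ now refer to this statistic. We will show that $231$ is not flat.

The set $E$ has a minimal element $(r,1)$ with $r\le m$, so $(L-1,1)\in E$. By Proposition~\ref{prop:ends}, no permutation with descent word $\up^{L-1}\dn$ is flat. Looking at the first descent after a long increasing run, we conclude:
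\begin{equation}\label{eq:rigid}
\text{in the descent word of a flat permutation, no $\dn$ occurs anywhere after $\up^{L-1}$.}
\end{equation}

\medskip
\textbf{Step 1}: \emph{If $\xi$ is flat and $|\xi|\ge L$, then every subsequence of $\xi$ is flat.}

By Lemma~\ref{lem:extend}, there is a flat $\alpha\xi$ with $|\alpha|\ge(|\xi|+2)L$. If a subsequence $\xi'$ is not flat, then neither is $\alpha\xi'$. Lemma~\ref{lem:repair}, with $\beta$ empty, then gives a $|\xi|$-repairable pair $(a,b)\in E$ with $a>(|\xi|+1)L$. Consider a flat permutation obtained from $e(a,b)$ by at most $|\xi|$ insertions. These insertions cut the first $a$ letters of $e(a,b)$ into at most $|\xi|+1$ increasing substrings, one of which has length at least $L$. Further to the right lie the maximum of $e(a,b)$ and, as $b\ge1$, a smaller letter after it. Thus a descent occurs after this increasing substring, contrary to \eqref{eq:rigid}.

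\medskip
\textbf{Step 2}: \emph{No permutation with descent word $\up\dn^{L-1}$ is flat.}

Suppose that $x\delta$ is flat, where $\delta$ is decreasing of length $L$ and $x<\delta_1$. By Proposition~\ref{prop:ends}, we may assume that $x$ is smaller than all letters of $\delta$. Use Lemma~\ref{lem:extend} to prepend $2L$ extreme letters, one at a time. At least $L$ of these are of the same kind. Let $\gamma$ be the subsequence formed by $L$ such letters; then $\gamma x\delta$ is flat by Step 1. If they were new minima, then $\gamma$ is increasing, contrary to \eqref{eq:rigid}. If they were new maxima, then $\gamma\delta$ is decreasing and $x$ is a new minimum for it, contrary to Lemma~\ref{lem:isolated}.

\medskip
\textbf{Step 3}: \emph{We have $\kappa\le2$.}

Define the \emph{core} of a permutation to be the substring of letters lying in neither its longest decreasing prefix nor its longest increasing suffix. If the core is nonempty, its first letter is preceded by a smaller letter, and its last letter is followed by a smaller letter.

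Let $\pi$ be flat with $|\pi|\ge L$. Its core has no increasing subsequence of length $L$. Otherwise, adjoining the last letter of the core (if not already present) and the letter after it would give a subsequence that is flat by Step 1 and violates \eqref{eq:rigid}. Nor does the core have a decreasing subsequence $\delta$ of length $L$. Indeed, let $x'$ be the first letter of the core and let $x<x'$ be the letter before it. Then $x\delta$ (if $x<\delta_1$) or $xx'\delta$ (if $x>\delta_1$) would be a flat subsequence whose descent word begins with $\up\dn^{L-1}$, contrary to Step 2. By the Erd\H os--Szekeres theorem \cite{ES}, a permutation with no monotone subsequence of length $L$ has at most $(L-1)^2$ letters, so this bounds the length of the core.

We may therefore choose a flat $\pi$ of length at least $L$ whose core is as long as possible. Insert a new maximum anywhere other than at an end of $\pi$. The new letter is a peak, so it lies in the new core, and so do all letters of the old core. The result is therefore not flat. Proposition~\ref{prop:local}(ii) gives $\kappa\le2$.

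\medskip
\textbf{Step 4}: \emph{The permutation $231$ is not flat.}

Suppose that $231\sim123$. By Lemma~\ref{lem:transfer}, $231$ is a subsequence of a flat permutation of length at least $L$. Append $2L$ extreme letters to this permutation using Lemma~\ref{lem:extend}. If $L$ of them were new minima, they would form with $231$ a subsequence having descent word $\up\dn^{L+1}$, contrary to Steps 1 and 2. So at least $L$ of them are new maxima, and Step 1 shows that $231\eta$ is flat, where $\eta=45\dotsm(L+3)$.

By Proposition~\ref{prop:ends}, we may lower the first letter of $231\eta$ to a new minimum, so $132\eta$ is flat. By the same proposition, the first window of $312\eta$ is equivalent to the first window of the flat permutation $31\eta$. The other windows of $312\eta$ are increasing, so $312\eta$ is flat as well. Thus $12\eta\sh3$ has the three flat elements $312\eta$, $132\eta$, and $123\eta$, contrary to Step 3.
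\end{proof}

\section{Classifying admissible statistics}\label{sec:classification}

It remains to show that an admissible statistic which is nonconstant on length $3$ is equivalent to $\Des$, $\Pk$, $\Val$, or $\Turn$. For bicompatible statistics, the corresponding result is proved in \cite[\S\S4.2--4.3]{Tang}. Our hypothesis is weaker, so we give full proofs. We borrow from there the main device: if two sets of insertions are equivalent, then each element of one is equivalent to an element of the other, and the classes of the short substrings often leave only one or two candidates.

\subsection{The descent set}

The argument of \cite[Lemma 4.5 and Theorem 4.6]{Tang} carries over unchanged.

\begin{proposition}\label{prop:des}
If $\st$ is admissible and $12\not\sim21$, then $\st\equiv\Des$.
\end{proposition}

\begin{proof}
By substring compatibility, equivalent permutations have the same descent set. Conversely, let $\pi$ and $\sigma$ have the same length $n\ge2$ and the same descent set. By induction on $n$, their prefixes of length $n-1$ are equivalent. Hence $\pi\sim\sigma^*$ for some $\sigma^*\in\sigma_1\dotsm\sigma_{n-1}\sh\sigma_n$. As $\Des(\sigma^*)=\Des(\sigma)$, Lemma~\ref{lem:words} gives $\sigma^*=\sigma$.
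\end{proof}

The other cases are distinguished by permutations of length $3$.

\begin{lemma}\label{lem:three}
If $\st$ is admissible and $12\sim21$, then on permutations of length at most $3$, the statistic $\st$ is equivalent to $\Pk$, $\Val$, $\Turn$, or $\triv$.
\end{lemma}

\begin{proof}
Proposition~\ref{prop:ends} gives $213\sim312$ and $132\sim231$. Comparing $12\sh3=\{123,132,312\}$ with $21\sh3=\{213,231,321\}$ then gives $123\sim321$. So each of
\[
V=\{213,312\},\qquad M=\{123,321\},\qquad P=\{132,231\}
\]
lies in a single class. The two substrings of length $3$ of $1243\in123\sh4$ have types $(M,P)$. For the elements $3214$, $3241$, $3421$, $4321$ of $321\sh4$, the types are $(M,V)$, $(V,P)$, $(P,M)$, $(M,M)$. Since $123\sh4\sim321\sh4$, the sets $V$, $M$, $P$ cannot lie in three different classes. Merging $V$ with $M$ gives $\Pk$, merging $M$ with $P$ gives $\Val$, merging $V$ with $P$ gives $\Turn$, and merging all three gives $\triv$.
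\end{proof}

\subsection{The turning set}

Call a permutation \emph{alternating} if it has no monotone substring of length $3$.

\begin{lemma}\label{lem:turn}
If $\pi$ is not alternating, then the elements of $\pi\sh y$ have distinct turning sets.
\end{lemma}

\begin{proof}
Let $w=w_1\dotsm w_k$ be the descent word of $\pi$. The words listed in Lemma~\ref{lem:words} are distinct, so we must show that the list does not contain both a word $u$ and the word $\overline u$. The only listed word that does not begin with $w_1$ is $\overline{w_1}\,w$, and the only one that does not end with $w_k$ is $w\,\overline{w_k}$. So we would have $\{u,\overline u\}=\{\overline{w_1}\,w,\ w\,\overline{w_k}\}$. This forces $w_{i+1}=\overline{w_i}$ for all $i$, which means that $\pi$ is alternating.
\end{proof}

\begin{proposition}\label{prop:turn}
If $\st$ is admissible and is equivalent to $\Turn$ on permutations of length at most $3$, then $\st\equiv\Turn$.
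\end{proposition}

\begin{proof}
By substring compatibility, equivalent permutations have the same turning set. Conversely, let $\pi$ and $\sigma$ have the same length $n\ge3$ and the same turning set.

Suppose first that they are not alternating. We use induction on $n$, the case $n=3$ being given. The two permutations have monotone substrings of length $3$ in the same positions. If $n\ge4$, we can delete the first letter of both, or the last letter of both, to obtain nonalternating permutations $\pi'$ and $\sigma'$. These are equivalent by induction. Hence $\pi$ is equivalent to an element of $\sigma'\sh y$, where $y$ is the letter deleted from $\sigma$. This element has the same turning set as $\sigma$, so it equals $\sigma$ by Lemma~\ref{lem:turn}.

If $\pi$ and $\sigma$ are alternating, append to each a letter that makes its last three letters monotone. The results are nonalternating and have the same turning set, so they are equivalent. Substring compatibility gives $\pi\sim\sigma$.
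\end{proof}

\subsection{The peak set and valley set}

The next proof is a variant of that of \cite[Theorem 4.8]{Tang}. Proposition~\ref{prop:ends} shortens the case of the empty peak set.

\begin{proposition}\label{prop:peak}
If $\st$ is admissible and is equivalent to $\Pk$ on permutations of length at most $3$, then $\st\equiv\Pk$. The same holds with $\Val$ in place of $\Pk$.
\end{proposition}

\begin{proof}
The second statement follows by applying the first to $\st^c$. For the first, substring compatibility shows that equivalent permutations have the same peak set. We prove by induction on $n$ that all permutations of length $n$ with a given peak set $\Lambda$ are equivalent. Let $n\ge4$.

\medskip
\textbf{Case 1}: $\Lambda\ne\varnothing$. Let $\theta$ be the permutation of $1,\dots,n$ that has the largest $|\Lambda|$ letters in the positions of $\Lambda$, in increasing order, and the remaining letters in the other positions, also in increasing order. Then $\Pk(\theta)=\Lambda$ and $\theta_1=1$. Let $\sigma$ be any permutation of length $n$ with peak set $\Lambda$. By induction $\sigma_2\dotsm\sigma_n\sim\theta_2\dotsm\theta_n$, so $\sigma$ is equivalent to one of the permutations
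\[
\theta^{(j)}=\theta_2\dotsm\theta_j\,1\,\theta_{j+1}\dotsm\theta_n\qquad(1\le j\le n),
\]
and this permutation must have peak set $\Lambda$. Let $k=\min\Lambda$. If $3\le j\le k$, then $\theta^{(j)}$ has a peak at $j-1<k$. If $j>k$, then it has a descent at $k-1$, and so no peak at $k$. Thus $j\le2$. Since $\theta^{(1)}=\theta$ and $2\notin\Pk(\theta^{(2)})$, it remains only to show that $\theta^{(2)}\sim\theta$ when $2\notin\Lambda$.

In that case, both $\theta$ and $\theta^{(2)}$ have peak set $\Lambda$, and both have the letter $n$ in position $i=\max\Lambda$. Deleting $n$ from them leaves permutations $\mu$ and $\mu'$ with peak set $\Lambda\setminus\{i\}$, and $\mu\sim\mu'$ by induction. So $\theta^{(2)}$ is equivalent to an element of $\mu\sh n$ with peak set $\Lambda$. Inserting $n$ at an end of $\mu$, or immediately before one of its peaks, does not change the number of peaks. Inserting it anywhere else creates a peak in a position outside $\Lambda\setminus\{i\}$, and this position must be $i$. The element in question is therefore $\theta$.

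\medskip
\textbf{Case 2}: $\Lambda=\varnothing$. Let $\mu$ be a permutation of length $n-1$ without peaks, and let $t$ be a new maximum. The elements of $\mu\sh t$ without peaks are $t\mu$ and $\mu t$. All choices of $\mu$ are equivalent by induction, so the multiset formed by the classes of $t\mu$ and $\mu t$ does not depend on $\mu$. Every permutation of length $n$ without peaks has its largest letter at an end, so it lies in one of these two classes. We must show that they coincide.

If not, then $t\mu\not\sim\mu t$ for every choice of $\mu$. Let $x\mu z$ be a flat permutation of length $n+1$. It has no peaks, so if it is not monotone, it begins with a descent and ends with an ascent. In that event Proposition~\ref{prop:ends} gives
\[
x\mu\sim t\mu\not\sim\mu t\sim\mu z,
\]
which is impossible because $x\mu$ and $\mu z$ are both flat. So all flat permutations of length $n+1$ are monotone. But $213\sim123$, so by Lemma~\ref{lem:transfer} one of them has $213$ as a subsequence. This is a contradiction.
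\end{proof}

\subsection{The classification and its consequences}

We can now assemble the pieces.

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:tang}]
The five statistics are admissible by Examples~\ref{ex:four} and~\ref{ex:turn}. Conversely, let $\st$ be admissible and nontrivial. If $12\not\sim21$, then $\st\equiv\Des$ by Proposition~\ref{prop:des}. Otherwise, Lemma~\ref{lem:three} and Theorem~\ref{thm:three} show that $\st$ is equivalent to $\Pk$, $\Val$, or $\Turn$ on permutations of length at most $3$. Propositions~\ref{prop:turn} and~\ref{prop:peak} extend this equivalence to all lengths. This proves the theorem.

Every bicompatible statistic is admissible, and by the same two examples, $\Turn$ is the only one of the five that is not bicompatible. This proves the corollary.
\end{proof}

The classification also determines the Hopf algebra quotients of the quasisymmetric functions $\QSym$, over $\mathbb Q$, that arise by identifying fundamental basis elements of the same degree. Write $F_\pi$ for the fundamental quasisymmetric function of degree $|\pi|$ indexed by $\Des(\pi)$. We use the standard formulas (see \cite[Chapters 5 and 8]{GR})
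\[
F_\pi F_\sigma=\sum_{\tau\in\pi\sh\sigma}F_\tau,\qquad
\Delta(F_\pi)=\sum_{\alpha\beta=\pi}F_\alpha\otimes F_\beta.
\]

\begin{corollary}
Let $I\subseteq\QSym$ be spanned by some differences $F_\pi-F_\sigma$ with $|\pi|=|\sigma|$. Then $I$ is a coideal closed under multiplication by $F_1$ if and only if
\[
I=\operatorname{span}\{F_\pi-F_\sigma:|\pi|=|\sigma|,\ \st(\pi)=\st(\sigma)\}
\]
for some $\st\in\{\Des,\Pk,\Val,\Turn,\triv\}$. It is a Hopf ideal if and only if this holds for some $\st\in\{\Des,\Pk,\Val,\triv\}$.
\end{corollary}

\begin{proof}
Let $\st(\pi)$ be the image of $F_\pi$ in $\QSym/I$. The distinct values of $\st$ form a homogeneous basis of this quotient. Comparing bidegrees in the coproduct formula shows that $I$ is a coideal exactly when equivalent permutations have equivalent prefixes and suffixes of each length, that is, when $\st$ is substring-compatible. By the product formula, $F_1I\subseteq I$ exactly when $\st$ is insertion-compatible, and $I$ is an ideal exactly when $\st$ is shuffle-compatible. A graded biideal in a connected graded Hopf algebra is a Hopf ideal, so Theorem~\ref{thm:main} and Corollary~\ref{cor:tang} give the result.
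\end{proof}

\begin{remark}
In Theorem~\ref{thm:main} it is essential that the inserted letter may have any value. If only new maxima are inserted, then all the weakly bicompatible statistics of \cite[\S4.1]{Tang} qualify, among them the statistic that records the whole pattern. We do not classify these. It is also essential that the statistic be defined on all lengths: \cite[\S4.4]{Tang} gives bicompatible statistics on permutations of length at most $4$ or $5$ that are not restrictions of any of our five.
\end{remark}

\end{document}
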